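# Short proofs of the filtration and restriction theorems for unipotent G-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stewart proved that a connected unipotent group $Q$, acted on by a connected algebraic group $G$, has a central filtration by $G$-modules. He deduced that $H^1(G,Q)\to H^1(P,Q)$ is bijective when $G$ is reductive and $P$ is parabolic. We give short, independent proofs of both theorems. The first proof rests on an explicit section of an isogeny and uses no tori, weights or structure theory of vector groups. It extends to disconnected $G$, a case left open by Stewart and McNinch. The second proof shows directly that every cocycle on $P$ extends uniquely to $G$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p\ge 0$. Groups are linear algebraic groups over $k$, subgroups are closed, and homomorphisms and cocycles are morphisms of varieties. A *$G$-group* is a group on which $G$ acts morphically by automorphisms. We say that a $G$-group *is a $G$-module* if it is equivariantly isomorphic, as an algebraic group, to a finite-dimensional rational representation of $G$.

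We prove the central structure theorem of [St] and its principal cohomological consequence.

**Theorem A** ([St, Theorem 3.3.5]). *Let $G$ be connected and let $Q$ be a connected unipotent $G$-group. There are connected $G$-stable normal subgroups*
$$Q=Q_1\ge Q_2\ge\dots\ge Q_{n+1}=1$$
*such that each $Q_i/Q_{i+1}$ is central in $Q/Q_{i+1}$ and is a simple $G$-module. Each map $Q\to Q/Q_i$ has a section as a morphism of varieties.*

**Theorem B** (cf. [St, Theorem 3.5.2]). *Let $G$ be connected and reductive, $P$ a parabolic subgroup, and $Q$ a unipotent $G$-group, not necessarily connected. Then restriction $Z^1(G,Q)\to Z^1(P,Q)$ is bijective. Consequently $H^1(G,Q)\to H^1(P,Q)$ is an isomorphism of pointed sets.*

The proof of Theorem A also leads to a stronger result.

**Theorem C.** *Theorem A holds without the assumption that $G$ is connected.*

### Previous proofs

I know of two proofs of Theorem A.

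Stewart [St, §3.3] embeds $Q\rtimes G$ in a matrix algebra and intersects $Q$ with a refinement of a radical filtration. This produces unwanted finite factors, which he removes by a double induction. The removal uses a characterisation of vector groups and a highest weight argument for $G/R_u(G)$.

McNinch [Mc] independently proved the theorem for split $Q$ over any field over which $R_u(G)$ is defined. He studies the additive functions on a vector group, shows that the action is linear when the Lie algebra is a simple module, and deduces the filtration. We do not treat such general fields here.

The case of disconnected $G$ is recorded as open in [St, footnote 1], with reference to [Mc, Question E]. I know of no earlier solution.

For $Q$ a module, the $H^1$ statement of Theorem B is due to Cline, Parshall, Scott and van der Kallen [CPSK]; see also [Ja, II.4.7]. Stewart's proof for general $Q$ combines their theorem in degrees 0, 1 and 2, Theorem A, and a non-abelian five lemma proved by twisting.

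### What is new

The difficulty in Theorem A is that the kernel of a map from $Q$ onto a module may be disconnected. Lemma 2 resolves this by writing down a section, using only the fact that a surjective linear map has a right inverse. No finite factors appear, and no reduction to commutative $Q$ is needed. The complete proof is in §3. The same lemma and Wedderburn's theorems give Theorem C in §4.

The proof of Theorem B in §5 uses neither Theorem A, nor [CPSK], nor twisting, $H^2$ or a five lemma. Its one cohomological input is $H^1(G/B,\mathcal O)=0$, and we include the short classical proof of that. It gives a bijection on cocycles, which is stronger than the bijection on classes in [St].

Some ingredients have precedents. The use of a simple module of additive functions in Lemma 1 follows McNinch. Stewart also uses connectedness to eliminate a finite kernel [St, Lemma 3.3.3]. The finite enveloping rings of §4 are used by Borovik [Bo] for groups of finite Morley rank. The rigidity argument in §5 is the classical one for complete varieties.

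## 2. Standard facts

We use the following textbook facts; see [Sp].

**(F1)** A nontrivial connected unipotent group has a connected normal subgroup with quotient $\mathbf G_a$. A unipotent group fixes a nonzero vector in every nonzero module.

**(F2)** If $G$ acts on an affine variety $X$, then $k[X]$ is a union of finite-dimensional rational $G$-modules.

**(F3)** Call a surjective homomorphism with surjective differential a *quotient map*. It identifies its target with the quotient by its kernel. Any morphism constant on its fibres factors through it by a morphism.

**(F4)** (Rosenlicht; [Sp, 14.2.6].) If $N$ is a connected normal subgroup of a connected unipotent group $Q$, then $Q\to Q/N$ has a section as a morphism of varieties.

In Theorem A, (F4) is needed only for the last sentence, as in [St].

## 3. Proof of Theorem A

The first two lemmas do not assume that $G$ is connected.

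**Lemma 1.** *Every connected unipotent $G$-group $Q\ne1$ has an equivariant quotient map onto a simple $G$-module.*

*Proof.* The homomorphisms $Q\to\mathbf G_a$ form a $G$-stable subspace $A\subseteq k[Q]$. By (F1) and (F2), $A$ contains a finite-dimensional simple submodule $L$. Taking differentials at $1$ gives a map of $G$-modules
$$d:L\to \operatorname{Lie}(Q)^*,$$
which is either injective or zero.

Suppose it is zero. By translation, every $f\in L$ has zero differential everywhere. Nonzero elements of $L$ are nonconstant, so $p>0$. Each $f\in L$ is then a $p$-th power in $k(Q)$, and hence in $k[Q]$ because $Q$ is normal. The $p$-th roots are again homomorphisms. They form a simple submodule $L'\subseteq A$, since $h\mapsto h^p$ is an equivariant semilinear bijection $L'\to L$.

Replace $L$ by $L'$. This divides orders of vanishing at $1$ by $p$, so it can happen only finitely often. We may therefore assume that $d$ is injective.

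Evaluation $Q\to L^*$, $x\mapsto(f\mapsto f(x))$, is an equivariant homomorphism. Its differential is the transpose of $d$, so is surjective. Its image is a closed subgroup with the same Lie algebra as $L^*$, so it is all of $L^*$. ∎

**Lemma 2.** *Let $\pi:V\to W$ be a quotient map with finite kernel $K$, from a connected group to a vector space. Let $f_1,\dots,f_m:V\to V$ be morphisms of varieties that are constant on the fibres of $\pi$. Suppose that $\pi f_i=r_i\pi$ for linear maps $r_i:W\to W$ with $\sum_i r_iW=W$. Then $\pi$ is an isomorphism.*

*Proof.* By (F3), $f_i=\theta_i\pi$ for morphisms $\theta_i:W\to V$, and then $\pi\theta_i=r_i$. The linear map $W^m\to W$, $(w_i)\mapsto\sum r_iw_i$, is surjective. So there are linear maps $a_i:W\to W$ with $\sum r_ia_i=\mathrm{id}$. The morphism
$$s(w)=\theta_1(a_1w)\,\theta_2(a_2w)\cdots\theta_m(a_mw)$$
satisfies $\pi s=\mathrm{id}$. Thus $v\mapsto s(\pi v)^{-1}v$ is a morphism $V\to K$. It is injective on $K$, and it is constant because $V$ is connected. Hence $K=1$, and (F3) finishes the proof. ∎

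**Proposition 3.** *Let $G$ be connected. Every connected unipotent $G$-group $Q\neq1$ has a connected $G$-stable normal subgroup $N$ such that $Q/N$ is a simple $G$-module.*

*Proof.* Take $\varphi:Q\to W$ from Lemma 1, and put $N=(\ker\varphi)^\circ$ and $V=Q/N$. The induced map $\pi:V\to W$ is an equivariant quotient map with finite kernel $K$.

Suppose $G$ acts trivially on $W$. Then $\dim W=1$, so $V\cong\mathbf G_a$ by (F1). Each $G$-orbit in $V$ is connected and lies in a finite fibre of $\pi$. So $V$ is the trivial simple module.

Otherwise the submodule $\sum_{g\in G}(g-1)W$ is nonzero, so it equals $W$. Choose $g_1,\dots,g_m$ with $\sum_i(g_i-1)W=W$. Being connected, $G$ fixes $K$ pointwise. Hence the morphisms
$$f_i(v)=g_i(v)\,v^{-1}$$
are constant on the cosets $vK$. They satisfy $\pi f_i=(g_i-1)\pi$, so $V\cong W$ by Lemma 2. ∎

*Proof of Theorem A.* Let the connected group $H=Q\rtimes G$ act on $Q$ by conjugation. Put $Q_1=Q$. As long as $Q_i\ne1$, apply Proposition 3 to the $H$-group $Q_i$ to obtain $Q_{i+1}$. The dimension drops at each step, so the process ends.

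Each $Q_i$ is connected and normal in $H$, and $Q_i/Q_{i+1}$ is a simple $H$-module. Its $Q$-fixed vectors form an $H$-submodule, which is nonzero by (F1). So $Q$ acts trivially on $Q_i/Q_{i+1}$. This quotient is therefore central in $Q/Q_{i+1}$ and simple as a $G$-module. The sections exist by (F4). ∎

## 4. Disconnected groups: proof of Theorem C

It suffices to prove Proposition 3 for arbitrary $G$, since the deduction of Theorem A then applies unchanged. Construct $\pi:V\to W$, with finite kernel $K$, as before. We must show that $V$ is a simple $G$-module.

The commutator map sends the connected variety $V\times V$ into $K$, so $V$ is commutative. Write it additively. Let $R$ be the ring of endomorphisms of $V$ that are $\mathbf Z$-linear combinations of elements of $G$.

Each $r\in R$ induces a linear map of $W$. If that map is zero, then $rV\subseteq K$, so $r=0$. Thus $R$ acts faithfully on $W$. Since $W$ is simple,
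$$JW=W\quad\text{for every nonzero two-sided ideal }J\text{ of }R. \tag{1}$$
Let $I$ be the kernel of the ring homomorphism $R\to\operatorname{End}(K)$.

**Case 1: $I\ne0$.** By (1), there are $r_1,\dots,r_m\in I$ with $\sum r_iW=W$. As endomorphisms of $V$, they are constant on the cosets of $K$. Lemma 2 gives $V\cong W$.

**Case 2: $I=0$.** Then $R$ is finite. By (1), a product of nonzero ideals of $R$ is nonzero. Wedderburn's theorems therefore give $R\cong M_n(F)$ for a finite field $F$. Let $e_{ij}$ be the matrix units.

By Schur's lemma, the centre $F$ acts on $W$ by scalars. Choose $0\neq w\in e_{11}W$. The $k$-span of $e_{11}w,\dots,e_{n1}w$ is $R$-stable, so it equals $W$. Hence $e_{11}W=kw$.

The connected subgroup $V_1=e_{11}V$ maps onto this line with finite kernel, so we may identify $V_1$ with $\mathbf G_a$. The automorphisms of the algebraic group $\mathbf G_a$ are scalar multiplications, so $F$ acts $k$-linearly on $V_1$.

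The homomorphism
$$V\to V_1^n=k^n,\qquad v\mapsto(e_{11}v,\dots,e_{1n}v)$$
is an isomorphism, with inverse $(v_j)\mapsto\sum_j e_{j1}v_j$. In these coordinates, an element $\sum c_{ij}e_{ij}$ of $R$, with $c_{ij}\in F$, acts by
$$(v_j)_j\mapsto\Big(\sum_j c_{ij}v_j\Big)_i .$$
This is $k$-linear, so $V$ is a $G$-module. It is simple, because a $G$-stable subspace is stable under $R$ and hence under all the matrix units. ∎

## 5. Proof of Theorem B

This section is independent of §§3–4. Fix a Borel subgroup $B\le P$ and put $X=G/B$. The following lemma is a very special case of Kempf's vanishing theorem [Ja, II.4.5]. We recall its standard direct proof.

**Lemma 4.** $H^1(X,\mathcal O_X)=0$.

*Proof.* Let $P_1,\dots,P_m$ be the minimal parabolic subgroups corresponding to the letters of a reduced word for the longest element of the Weyl group. The Bott–Samelson variety
$$Z=P_1\times^B\cdots\times^BP_m/B$$
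is a tower of $\mathbf P^1$-bundles over a point, so $H^1(Z,\mathcal O_Z)=0$. Multiplication $\mu:Z\to X$ is proper, and it is birational by the Bruhat decomposition (see [BK, §2.2]). As $X$ is normal, $\mu_*\mathcal O_Z=\mathcal O_X$. Hence $H^1(X,\mathcal O_X)$ injects into $H^1(Z,\mathcal O_Z)$. ∎

Let $H=Q\rtimes G$, with projection $\rho:H\to G$. For a subgroup $S\le G$, a *splitting over $S$* is a homomorphism $\sigma:S\to H$ with $\rho\sigma(g)=g$ for all $g\in S$. In the conventions of [St], the formula $\sigma(g)=g\gamma(g)$ identifies splittings with cocycles $\gamma\in Z^1(S,Q)$. It identifies $H^1(S,Q)$ with the set of $Q$-conjugacy classes of splittings.

Restriction commutes with conjugation by $Q$, so it suffices to prove the assertion about $Z^1$. A cocycle on a connected group takes values in $Q^\circ$, so for that assertion we may assume that $Q$ is connected.

Fix a splitting $\sigma$ over $B$. Let $Y$ be either $P$ or an open subset of $G$ with $YB=Y$. A *lift on $Y$* is a morphism $s:Y\to H$ such that
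$$\rho s(y)=y,\qquad s(yb)=s(y)\sigma(b)\qquad(y\in Y,\ b\in B).$$
If $s$ and $s'$ are lifts, then $y\mapsto s'(y)s(y)^{-1}$ descends to a morphism $Y/B\to Q$. Conversely, multiplying a lift on the left by such a morphism gives another lift.

**Step 1: uniqueness.** Let $S$ be $G$ or $P$. Since $S/B$ is complete and connected and $Q$ is affine, every morphism $S/B\to Q$ is constant. So two lifts on $S$ that agree at $1$ are equal. In particular, $\sigma$ extends to at most one splitting over $S$.

**Step 2: there is a lift on $G$.** Cover $X$ by open sets $X_i$ over which $G\to X$ has sections $t_i$, for example by translates of the big cell. The formula
$$s_i(t_i(x)b)=t_i(x)\sigma(b)$$
defines a lift on the preimage of $X_i$. The morphisms $c_{ij}=s_is_j^{-1}:X_i\cap X_j\to Q$ satisfy $c_{ij}c_{jl}=c_{il}$.

Suppose that all the $c_{ij}$ take values in a connected subgroup $N\ne1$ of $Q$. By (F1), there is a quotient map $\chi:N\to\mathbf G_a$ with connected kernel. The functions $\chi c_{ij}$ form a Čech cocycle, so Lemma 4 gives $\chi c_{ij}=a_i-a_j$ with $a_i\in\mathcal O(X_i)$. By (F4), $a_i=\chi u_i$ for morphisms $u_i:X_i\to N$.

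Replace $s_i$ by $u_i^{-1}s_i$. This replaces $c_{ij}$ by $u_i^{-1}c_{ij}u_j$, which takes values in $\ker\chi$. Starting from $N=Q$, after $\dim Q$ such steps all the $c_{ij}$ equal $1$. The $s_i$ then glue to a lift $s$ on $G$.

**Step 3: the normalised lift is a homomorphism.** Multiply $s$ on the left by $s(1)^{-1}\in Q$, so that $s(1)=1$ and hence $s|_B=\sigma$. For fixed $x\in G$, the map
$$y\mapsto s(x)^{-1}s(xy)$$
is a lift on $G$ with value $1$ at $1$. By Step 1 it equals $s$. So $s(xy)=s(x)s(y)$, and $s$ is a splitting extending $\sigma$.

Since $\sigma$ was arbitrary, in the sequence of restriction maps
$$Z^1(G,Q)\to Z^1(P,Q)\to Z^1(B,Q)$$
the composite is bijective and the second map is injective. Hence the first map is bijective. ∎
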